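# The existence of Cohen–Macaulay designs in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fløystad characterized $l$-Cohen–Macaulay designs by the vanishing of enriched homology and proved that they are block designs. This forces divisibility conditions on their parameters. We prove that, for designs with a complete codimension-one skeleton, these conditions are also sufficient. The result holds for every $l\ge2$, every codimension $k\ge l$ and every field, once the number of vertices is large. It also settles a conjecture of Abu-Fraiha and Meshulam, after a necessary correction to its arithmetic hypothesis.

## 1. Introduction

Fix a field $\mathbb F$. For a simplicial complex $\Delta$ on $[n]$, let $d$ be the largest size of a face, and let $c$ be the largest integer such that all $c$-sets are faces. Write $\Delta_{-R}$ for the restriction to $[n]\setminus R$. A complex is *bi-CM* if it and its Alexander dual are both Cohen–Macaulay (CM).

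Fløystad [F] calls $\Delta$ an *$l$-CM design* if $\Delta_{-R}$ is bi-CM with the same $c$ and $d$ for every $(l-1)$-set $R$; certain skeleta of the simplex are excluded. He proves that these are exactly the $l$-CM complexes of maximal girth with at most one nontrivial enriched homology module below the top. He also proves that they are block designs with explicit parameters [F, Theorem 4.4 and Corollary 4.9]. Unless $\Delta$ is a skeleton, its codimension $k=n-d$ is at least $l$. His Problem 3 asks for constructions.

We prove the converse of his block design theorem when $c=d-1$, the codimension is fixed and $n$ is large. Throughout,
$$t=l-1\ge1,\qquad s=k-t\ge 1.$$

Let $H$ be a family of $k$-subsets of $[n]$, called *blocks*. For a $t$-set $R$, let $T_R$ be the complex on $[n]\setminus R$ consisting of all sets of size less than $s$, together with the sets $B\setminus R$ for $R\subset B\in H$. Call $H$ a *hypertree design* if every $T_R$ is $\mathbb F$-acyclic, that is, a hypertree in the sense of Kalai [Ka].

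**Theorem 1.** *For all $k\ge l\ge2$ there is $n_0$ such that, for all $n\ge n_0$ and every field $\mathbb F$, the following are equivalent.*

* **(a)** *$n-t$ divides $s\binom{n-i}{k-i}$ for $0\le i\le t$.*
* **(b)** *There is an $l$-CM design on $[n]$ with $d=n-k$ and $c=d-1$.*
* **(c)** *There is a hypertree design with parameters $n,k,t$.*
* **(d)** *Some Cohen–Macaulay Stanley–Reisner ring in $n$ variables has a pure resolution with degree sequence $0,\ n-k,\dots,n-l,\ n-l+2,\dots,n$.*

Condition (a) depends only on $n$ modulo $k!$, and it holds when $n\equiv k \pmod{k!}$. For example, take $k=4$ and $l=3$. For every large $n$ with $n\not\equiv2\pmod 3$ and $n\not\equiv 2\pmod 4$, we obtain a 4-uniform hypergraph in which the link of every pair is a spanning tree.

### Previous results

The constructions recorded in [F] for $l\ge 2$ are boundaries of even-dimensional cyclic polytopes ($l=2$, $d=2c$) and Alexander duals of Steiner systems ($k=l$). For $k=l$, a hypertree design is a Steiner system $S(t,t+1,n)$. That case of (a)$\Rightarrow$(c) is Keevash's theorem [Ke]; see also [GKLO, DP].

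Abu-Fraiha and Meshulam [AM] studied complexes $\Gamma$ lying between the complete $(k-2)$- and $(k-1)$-skeleta, with $\tilde H_{s-2}(\operatorname{lk}_\Gamma R)=0$ for all $t$-sets $R$. In our notation, they proved
$$\dim\tilde H_{k-2}(\Gamma)\le \binom{n-1}{k-1}-\frac{s}{n-t}\binom nk, \tag{1}$$
with equality exactly when the $k$-sets of $\Gamma$ form a hypertree design. They showed that (1) is asymptotically tight. They constructed exact examples for $t=1$, $k\le4$ and infinitely many $n$. Their Conjecture 14 says that equality is attained for all large $n$ for which the right side of (1) is an integer.

### What is new

The new assertion is existence for all $k>l$. I know of no earlier infinite family of hypertree designs for any fixed $k>l\ge3$.

Theorem 1 also shows that, for large $n$, equality in (1) is attained if and only if (a) holds. Integrality of the bound is the case $i=0$ of (a), and the case $i=t$ is automatic. So the conjecture of [AM] is true as stated for $t=1$ and all $k$, and it is true for all $t$ once the other conditions in (a) are added. These cannot be omitted: for $k=3$, $t=2$ and $6\mid n$, the bound is an integer but there is no Steiner triple system.

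The design we construct may depend on $\mathbb F$. We do not treat $c<d-1$, or the conjecture on girth in [F].

### Method

The plan of reserving a random set, building an absorber, finding an approximate solution and covering the leftover comes from [Ke, GKLO, DP]. The additional difficulty here is that $\binom nt$ large boundary matrices, which depend on the same blocks, must all have full rank. We build gadgets that insert prescribed boundaries into individual links, and we shield the rest of the construction from their side effects. The last step is then ordinary basis extension, done separately in each link. For $k>l$ the proof does not use the existence of Steiner systems.

## 2. Reduction to hypertree designs

Let $d=n-k\geq 1$. Let $\Delta_H$ consist of all sets of size less than $d$, together with the $d$-sets whose complements are not in $H$. Every complex in (b) has this form. So does every complex in (d), since its ring has dimension $d$ and its ideal is generated in degree $d$.

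Put $\Delta=\Delta_H$. For a $t$-set $R$, the complexes $\Delta_{-R}$ and $T_R$ are Alexander dual on $d+s$ points. Hence one is acyclic if and only if the other is.

**(b)$\Leftrightarrow$(c).** By Hochster's criterion [H], a complex $K$ is CM if and only if $\tilde H_i(K_{-Q})=0$ whenever $i+|Q|<\dim K$. If $K$ has a complete codimension-one skeleton, only $Q=\emptyset$ needs checking.

Suppose $T_R$ is acyclic. Proper skeleta of a simplex are not acyclic, so $\Delta_{-R}$ contains some but not all $d$-sets. Both complexes are CM by the criterion.

Conversely, suppose $\Delta_{-R}$ is bi-CM with invariants $d$ and $c=d-1$. Then $T_R$ has dimension $s-1$, so $\tilde H_{s-2}(T_R)=0$. Also $\tilde H^{s-1}(T_R)\cong\tilde H_{d-2}(\Delta_{-R})=0$. Thus $T_R$ is acyclic.

**(c)$\Leftrightarrow$(d).** Hochster's formula reads $\beta_{i,j}=\sum_{|W|=j}\dim\tilde H_{j-i-1}(\Delta_W)$. Under (d) there are no Betti numbers in degree $n-t$, so every $\Delta_{-R}$ is acyclic.

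Conversely, assume (c). For nonempty $W$, the restriction $\Delta_W$ has homology only in degrees $d-2$ and $d-1$. If $|W|\le n-t$, it has no $(d-1)$-cycles. If $|W|\ge n-t$, every $d$-subset of $W$ lies in an acyclic restriction to $n-t$ points of $W$. The boundaries of these $d$-sets span the $(d-2)$-cycles, so $\tilde H_{d-2}(\Delta_W)=0$. Thus, for $i\geq1$, the number $\beta_{i,j}$ can be nonzero only if $j=d+i-1\le n-l$ or $j=d+i\ge n-l+2$. The resolution has length at most the codimension $k$, and (d) follows.

**(c)$\Rightarrow$(a).** Each $T_R$ has exactly
$$\Lambda=\binom{n-t-1}{s-1}$$
faces of size $s$. Hence each $i$-set with $i\le t$ lies in exactly
$$\Lambda\binom{n-i}{t-i}\Big/\binom{k-i}{t-i}=\frac{s}{n-t}\binom{n-i}{k-i} \tag{2}$$
blocks.

It remains to prove (a)$\Rightarrow$(c) for $s\ge2$.

## 3. Notation and tools

From now on $s\ge2$ and $r=k-1$. Implicit constants depend only on $k$ and $t$. We write $B+x$ and $B-x$ for adding and deleting a point.

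An $r$-set is a *ridge*. The *codegree* of a multiset of ridges is the largest number of its members containing a given $(r-1)$-set. For a family $Y$ of ridges, a point $v$ is a *$Y$-neighbour* of an $(r-1)$-set $W$ if $W+v\in Y$.

An *atom* is a pair $(R,e)$, where $e$ is a ridge and $R\subset e$ is a $t$-set. It lies *over* $R$ and *on* $e$. A *cell* of a block $B$ is a pair $(R,B)$, where $R\subset B$ is a $t$-set. It lies over $R$ and *contains* the $s$ atoms $(R,B-x)$ with $x\in B\setminus R$.

Identify atoms and cells over $R$ with the simplices $e\setminus R$ and $B\setminus R$. The boundary of a cell is then a signed sum of its atoms. Let $Z_R$ be the space of reduced cycles among the $\mathbb F$-combinations of atoms over $R$; it has dimension $\Lambda$. We need a family of blocks such that, for every $R$, the boundaries of its cells over $R$ form a basis of $Z_R$.

A *pivoting* of a family of cells assigns to each cell one of its atoms, with distinct cells receiving distinct pivots. It is *triangular* if the cells can be ordered so that no cell contains the pivot of a later cell. The boundary matrix restricted to the pivot coordinates is then invertible.

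### Integral decompositions

Let $\chi_B$ be the indicator function of the $t$-subsets of $B$, and put $\deg H=\sum_{B\in H}\chi_B$. An integer function $f$ on $t$-sets is *divisible* if
$$\binom{k-|I|}{t-|I|}\ \Big|\ \sum_{R\supseteq I}f(R)\qquad\text{whenever }|I|\le t.$$
By (2), condition (a) says that the constant function $\Lambda$ is divisible.

We use the theorem of Graver–Jurkat [GJ] and Wilson [W]: *on a set of at least $k+t$ points, the divisible functions are exactly the integer combinations of the $\chi_B$.*

Put $\lambda=\prod_{i=0}^t\binom{k-i}{t-i}$. Every function with values in $\lambda\mathbb Z$ is divisible. In particular, on at least $k+t$ points the $\chi_B$ span all real functions on $t$-sets.

**Lemma 2.**

1. *Let $f$ be divisible, and adjoin a set $N$ of $k+t$ new points. Then $f$ is an integer combination of functions $\chi_B$ for which $B\setminus N$ is contained in a member of $\operatorname{supp}f$.*
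2. *For $n\ge k+t$ there is a family $\mathcal B$ of blocks in $[n]$ such that the $\chi_B$, $B\in\mathcal B$, generate all divisible functions and $\deg\mathcal B=O(\log^tn)$.*

*Proof.* (1) Process the subsets $U$ of members of $\operatorname{supp}f$ in order of decreasing size. When $U$ is reached, every $t$-set containing $U$ in the current support has the form $U\cup R'$ with $R'\subseteq N$. As a function of $R'$, the current function is divisible for the parameters $(k-|U|,t-|U|)$. Cancel it using blocks $U\cup N'$ with $N'\subseteq N$. This changes values only at $t$-sets $R$ with $R\setminus N\subseteq U$, so the process ends with zero.

(2) Induct on $t$ with $s$ fixed. For $t=0$, one block suffices. For $t\ge1$, take all blocks in $[k+t]$. For each $m$ with $k+t<m\le n$, take an independently and randomly permuted copy of the family for $(k-1,t-1)$ on $[m-1]$, and add $m$ to its members.

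These blocks generate: cancel the values at $t$-sets containing $n$, then at those containing $n-1$, and so on, and finish on $[k+t]$.

Let $D=O(\log^{t-1}n)$ be the inductive degree bound. Each $m$ contributes at most $D$ to the degree of a given $R$. For $m>\max R$, the expected contribution is $O(Dm^{t-1}/m^t)=O(D/m)$. Chernoff's inequality gives the bound $O(D\log n)$ for all $R$ simultaneously, with positive probability. ∎

### Embeddings and matchings

**Lemma 3.** *Fix $h$. Let $Y$ be a family of ridges in $[n]$ such that any collection of at most $h$ sets of size $r-1$ has at least $\rho n$ common $Y$-neighbours.*

*Consider a list of $r$-uniform hypergraphs, each with at most $h$ vertices and at most $h$ edges. Their vertices are either old (points of $[n]$) or new. Each hypergraph comes with a nonempty family of $r$-sets of its old vertices, called anchors. Assume that every edge contains a new vertex and has all its old vertices in one anchor. Assume also that the multiset of all anchors has codegree at most $\theta n$, where $n^{-1/2}\le\theta=o(\rho^r)$.*

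*Then the hypergraphs can be embedded edge-disjointly in $Y$, fixing old vertices, so that their union has codegree $O_h(\theta\rho^{1-r}n)$.*

*Proof.* Embed the hypergraphs in turn, stopping if the used edges have codegree greater than $K\theta\rho^{1-r}n$, where $K$ is a large constant. Place each new vertex uniformly among the positions that preserve injectivity and make every edge completed at this step an unused member of $Y$. Before stopping, there are always at least $\rho n/2$ such positions.

Fix an $(r-1)$-set $W$ and a $j$-set $P\subseteq W$. There are $O(\theta n^{r-j})$ edges in the list whose old vertices meet $W$ exactly in $P$, because $P$ must then lie in an anchor. Conditional on the earlier embeddings, each such edge is mapped to a superset of $W$ with probability $O((\rho n)^{-(r-1-j)})$.

The conditional expected contributions to the degree of $W$ therefore sum to $O(\theta\rho^{1-r}n)$, with a constant independent of $K$. Each contribution is at most $h$. Chernoff's inequality for adapted sequences and a union bound over $W$ finish the proof. ∎

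We also use the following theorem of Ehard, Glock and Joos.

**Theorem 4** ([EGJ, Theorem 1.2]). *Fix $\delta\in(0,1)$ and $u\ge2$, put $\varepsilon=\delta/(50u^2)$, and let $D$ be sufficiently large. Let $\mathcal H$ be a $u$-uniform hypergraph with maximum degree at most $D$, with every pair of vertices in at most $D^{1-\delta}$ edges, and with at most $\exp(D^{\varepsilon^2})$ edges. Suppose we are given at most $\exp(D^{\varepsilon^2})$ nonnegative weight functions $\omega$ on its edges, each satisfying $\omega(\mathcal H)\ge D^{1+\delta}\max\omega$. Then some matching $\mathcal M$ satisfies $\omega(\mathcal M)=(1\pm D^{-\varepsilon})\,\omega(\mathcal H)/D$ for all of them.*

## 4. The reserve

Put $p=(\log n)^{-3}$. Independently for each ridge, put it in $X$ with probability $p$, in $X'$ with probability $1/\log n$, and otherwise in neither. By Chernoff's inequality, we can fix disjoint $X$ and $X'$ with the following properties.

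* **(X1)** For every $j$ up to a sufficiently large constant, any $j$ distinct $(r-1)$-sets have $(1+o(1))p^jn$ common $X$-neighbours.
* **(X2)** Every $(r-1)$-set has $(1+o(1))n/\log n$ $X'$-neighbours.

Let $Z_R(X)\subseteq Z_R$ consist of the cycles supported on atoms on $X$. An *$X$-cell* is a cell all of whose atoms lie on $X$.

**Lemma 5.** *There is a set $\mathcal C$ of $X$-cells such that every atom lies in $O(\log n)$ of them and, for every $R$, the boundaries of those over $R$ span $Z_R(X)$.*

*Proof.* Fix $R$, and let $Y=\{e\setminus R:R\subset e\in X\}$. We first construct a random spanning family of $X$-cells over $R$ that contains each given cell with probability at most
$$\nu=Kp^{1-s}/n,$$
for a constant $K$. This is a version of Gromov's random coning argument [G].

Work in the exterior algebra on $[n]\setminus R$, so that simplices with repeated vertices vanish. For each $\tau$ with $|\tau|\le s-2$ or $\tau\in Y$, in order of increasing size, choose a point $z_\tau$ and put
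$$\kappa(\tau)=z_\tau\wedge(\tau-\kappa(\partial\tau)).$$
By induction, $\partial\kappa+\kappa\partial=\mathrm{id}$. Hence $\zeta=\partial\kappa(\zeta)$ for every $\zeta\in Z_R(X)$.

For $\sigma\in Y$, the terms of $\kappa(\sigma)$ are, up to sign, the simplices
$$\tau_j\cup\{z_{\tau_j},\dots,z_{\tau_{s-1}}\},\qquad \tau_j\subset\dots\subset\tau_{s-1}=\sigma,\quad|\tau_i|=i. \tag{3}$$
Regard the $z_\tau$ as formal symbols, and let $F$ be the hypergraph of all $(s-1)$-subsets of the sets (3). Say $F$ has $v$ vertices and $a$ edges. Every edge other than $\sigma$ either contains $z_\sigma$ or is a term of $\kappa(\tau)$ for some $\tau$ of size $s-2$. The edges completed by choosing $z_\tau$ therefore depend only on $\tau$ and on the choices for its subsets.

Choose $z_\tau$ uniformly subject to these edges lying in $Y$, ignoring edges whose earlier vertices already have a repetition. Then every nondegenerate simplex (3) is an $X$-cell, and the boundaries of these cells span $Z_R(X)$.

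By (X1), a given injective placement of $F$ has probability $O(p^{1-a}n^{s-1-v})$, and any other placement has probability $O(p^{-a}n^{s-1-v})$. Now fix an $X$-cell and require one of the sets (3) to map onto it. There are $O(p^{a-s}n^{v-s})$ such injective placements with all edges in $Y$, and $O(n^{v-s-1})$ noninjective ones. The cell is thus used with probability $O(p^{1-s}/n+p^{-a}/n^2)\le\nu$.

It follows that for every subspace of codimension $m$ in $Z_R(X)$, at least $m/\nu$ of the $X$-cells over $R$ have boundaries outside it. Indeed, every spanning family contains at least $m$ such cells.

Now give each $X$-cell an independent exponential arrival time of rate $\nu$. Let $\mathcal C$ consist of the cells that arrive by time $T=(k+1)\log n$. When the span over $R$ has codimension $m$, this codimension drops at rate at least $m$. Its expectation at time $T$ is therefore at most $n^{s-1}e^{-T}=n^{-t-2}$. So with high probability $\mathcal C$ spans for every $R$.

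Each atom lies in $O(p^{s-1}n)$ $X$-cells, and each is selected with probability at most $\nu T$. Chernoff's inequality gives the bound $O(\log n)$. ∎

## 5. Gadgets

An *item* is an atom or a cell. The *anchor* of an atom is its ridge, and the anchors of a cell are the ridges of its $s$ atoms. For a set $S$ of items, let $\#S$ be the function counting its members over each $t$-set.

**Lemma 6.** *Let $S$ be a nonempty set of at most $\lambda$ items with $\#S$ divisible. Using $O(1)$ new vertices, one can construct two families of blocks $H^0,H^1$, called the states of the gadget, with the following properties.*

*Every block contains a new vertex and has all its old vertices in one anchor of $S$. Thus each ridge of a block is either an anchor or contains a new vertex; in the latter case call it internal. The atoms on internal ridges are divided into three classes, called open, clean and dirty, such that:*

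* **(G1)** *The cells of $H^0$ have a triangular pivoting whose pivots are exactly the clean and dirty atoms.*
* **(G2)** *Apart from one spare cell for each cell in $S$, lying over the same $t$-set, the cells of $H^1$ have a triangular pivoting. Its pivots are exactly the clean atoms, the dirty atoms and the atoms in $S$. The boundary of each cell in $S$ is a linear combination of boundaries of cells of $H^1$.*
* **(G3)** *The cells with clean pivots, and their pivots, are the same in both states. If the pivot of a cell is clean or belongs to $S$, then all its other atoms are open or clean.*
* **(G4)** *No ridge carries both an open and a dirty atom.*

*In particular, $\deg H^1-\deg H^0=\#S$.*

*Proof.* We use the octahedral trades of [GJ]. Take an $(s-1)$-set $C$ and disjoint pairs $\{a_i,b_i\}$, $0\le i\le t$, outside $C$. Consider the blocks
$$C\cup\{x_0,\dots,x_t\},\qquad x_i\in\{a_i,b_i\}.$$
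Let $O^0$ consist of those with an even number of $b$'s, and let $O^1$ consist of the rest. Two blocks in the same half share no ridge. Every $t$-set misses some pair, and exchanging that pair is a bijection between the blocks containing the $t$-set in the two halves. Hence $\deg O^0=\deg O^1$.

**Step 1: the cells in $S$.** For each cell $(R,B)\in S$, take a new vertex $w$ and fix $x^*\in B\setminus R$. Put the $s$ blocks $B-x+w$, $x\in B\setminus R$, into a family $P$. Since $\partial^2=0$, the boundary of $(R,B)$ is a signed sum of the boundaries of their cells over $R$.

Declare $(R,B-x^*+w)$ spare. For $x\ne x^*$, pivot $(R,B-x+w)$ on the ridge $B-x-x^*+w$. For $R'\ne R$, pivot a cell $(R',B-x+w)$ on $B-x-y+w$, where $y\in R\setminus R'$. None of these pivots lies in another non-spare cell of $P$.

**Step 2: correcting degrees.** By Lemma 2(1), $\#S-\deg P$ is a sum of terms $\pm\chi_K$, where the old vertices of each block $K$ lie in an anchor. For each term, write $K=C\cup\{a_0,\dots,a_t\}$, take new vertices $b_0,\dots,b_t$ used only for this term, and substitute
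$$\chi_K=\deg O^1-\deg(O^0\setminus\{K\}).$$
Collect the resulting blocks with positive sign in $Q^1$ and those with negative sign in $Q^0$. Then
$$\#S=\deg P+\deg Q^1-\deg Q^0. \tag{4}$$
Pivot each cell of $Q^\epsilon$ on a ridge containing one of the $b_i$ of its trade. This is possible because $s\ge2$. That ridge lies in no other block of $P\cup Q^\epsilon$.

**Step 3: correcting pivots.** We first describe a *switch* between atoms $\gamma^0=(R,D+a_0)$ and $\gamma^1=(R,D+b_0)$, where $R\subseteq D$ and $|D|=r-1$. Write $R=\{a_1,\dots,a_t\}$, take new vertices $w,b_1,\dots,b_t$, and form the trade with $C=(D\setminus R)+w$.

The half $O^\epsilon$ has exactly one cell over $R$, its *main cell*. Give it the pivot $\gamma^\epsilon$. Its other atoms lie on ridges containing $w$. Pivot every other cell $(R',B)$ on $B-x_i$, where $i$ is the least index of a pair missed by $R'$. These *side pivots* form the same set in both halves. Each lies on a ridge that contains $w$ and belongs to just one block of each half.

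Let $\Pi^0$ and $\Pi^1$ be the pivot sets of $Q^0$ and $P\cup Q^1$, and let $S_{\rm at}$ be the set of atoms in $S$. By (4), $\#\Pi^1=\#\Pi^0+\#S_{\rm at}$. So we can pair the atoms $\alpha\in\Pi^1\setminus\Pi^0$ bijectively with the atoms $\beta\in(\Pi^0\setminus\Pi^1)\cup S_{\rm at}$, with paired atoms lying over the same $t$-set.

For each pair $\alpha=(R,e)$ and $\beta=(R,e')$, take $s-1$ new vertices. Replace the points of $e\setminus R$ by them one at a time. Then replace the new vertices, in the same order, by the points of $e'\setminus R$. This gives a path of distinct atoms from $\alpha$ to $\beta$. Put a switch on each step, with $\gamma^0$ the earlier atom. In state 0, the main pivots are all atoms of the path except $\beta$. In state 1, they are all except $\alpha$.

Let $H^0$ consist of $Q^0$ and all switch halves $O^0$. Let $H^1$ consist of $P\cup Q^1$ and all switch halves $O^1$. Their pivot sets are $I$ and $I\cup S_{\rm at}$, for one set $I$ of atoms on internal ridges.

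In either state, order the cells as follows: main cells of switches, non-spare cells of $P$ if present, cells of $Q^\epsilon$, and side cells of switches. A main cell contains no pivot but its own. Together with the observations above, this shows that the order is triangular.

Call the atoms of $I$ dirty and all other atoms on internal ridges open. Now (G1)–(G3) hold.

**Step 4: shielding.** Suppose a ridge $e$ carries $m\ge1$ dirty atoms, one of them $(R^*,e)$, and also some open atoms. For each open atom $(R,e)$ in turn, do the following.

Take a new vertex $v$ and add the block $e+v$ to both states. Write $R=\{y_1,\dots,y_t\}$ with $y_1\notin R^*$.

* Give $(R,e+v)$ the pivot $(R,e)$, which becomes clean. Put this cell first in the order.
* For $R'\ne R$, pivot $(R',e+v)$ on $e+v-y_i$, where $i$ is least with $y_i\notin R'$. Put this cell last. Declare its pivot dirty if $R'\subset e$ and $(R',e)$ is dirty, and clean otherwise.
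* Declare all other atoms on the new ridges open.

Both orders remain triangular, since $e+v$ is the only block containing $v$. An open atom never becomes dirty, so (G1)–(G3) persist.

Afterwards $e$ has no open atoms. Each new ridge $e+v-y_1$ has none either, since all its atoms are pivots. The dirty pivot over $R^*$ lies on that ridge, so every other new ridge has fewer than $m$ dirty atoms. Repeating the procedure therefore terminates, with (G4) satisfied.

Every step keeps the old vertices of each block inside an anchor. There are finitely many isomorphism types of $S$, so the size of the gadget is $O(1)$. ∎

## 6. The absorber

Let $\mathcal A$ be the set of all atoms on $X'$. By (X2), it has $\Theta(n^{s-1}/\log n)$ members over each $R$. By (X1) and Lemma 5, $\mathcal C$ has $O(n^{s-1}/\log^2n)$ members over each $R$.

**Lemma 7.** *There is a family $\mathcal S$ of nonempty subsets of $\mathcal A\cup\mathcal C$ with the following properties. Each $S\in\mathcal S$ has $|S|\le\lambda$ and $\#S$ divisible. Every item lies in $O(1)$ members of $\mathcal S$. Whenever $J\subseteq\mathcal C$ and $\#(\mathcal A\cup J)$ is divisible, $\mathcal A\cup J$ is a disjoint union of members of $\mathcal S$.*

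*Proof.* Take $\mathcal B$ from Lemma 2(2). For $B\in\mathcal B$ and $1\le j<\lambda$, choose pairwise disjoint sets $S_{B,j}\subseteq\mathcal A$ with $\#S_{B,j}=\chi_B$. Call their members, and the members of $\mathcal C$, *optional*.

Only an $o(1)$ fraction of the items of $\mathcal A\cup\mathcal C$ over any $R$ are optional. Order these items so that no two optional ones are consecutive. Let $\mathcal S$ consist of the sets $S_{B,j}$ and all $\lambda$-sets contained in $2\lambda$ consecutive items over a single $R$.

Given $J$, write $\#(\mathcal A\cup J)=\sum_{B\in\mathcal B}m_B\chi_B$. For each $B$, remove $(m_B\bmod\lambda)$ of the sets $S_{B,j}$ from $\mathcal A\cup J$. Over each $R$, the number of remaining items is a multiple of $\lambda$, and all non-optional items remain. Split the remaining items, in order, into groups of $\lambda$. Each group belongs to $\mathcal S$. ∎

Take a gadget for every $S\in\mathcal S$. A ridge of $X$ is an anchor of $O(\log n)$ gadgets, and a ridge of $X'$ is an anchor of $O(1)$. So the anchors have codegree $O(n/\log n)$.

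Apply Lemma 3 with $\rho=1/2$ to embed the gadgets so that all their internal ridges are distinct and lie outside $X\cup X'$. Let $G$ be the family of ridges that are neither internal nor in $X\cup X'$. The complement of $G$ has codegree $O(\theta n)$, where now $\theta=1/\log n$.

## 7. Pivoting almost all remaining atoms

A *unit* is either a ridge of $G$ or a gadget. Put $M=\lceil p^{-k^2}\rceil$. A *labelling* assigns an element of $\{1,\dots,M\}$ to each pair consisting of a unit and a $t$-set. An atom $(R,e)$ on $G$ or on an internal ridge inherits the label assigned to its unit and $R$.

**Lemma 8.** *There are a labelling, a family $H_{\rm main}$ of blocks and a pivoting of all its cells such that:*

1. *Every ridge of a block of $H_{\rm main}$ lies in $G$ or carries an open atom. Every pivot lies on $G$ or is open.*
2. *In each cell, the atoms other than the pivot have label one less than the pivot.*
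3. *Call an atom leftover if it lies on $G$ or is open, and is not one of these pivots. The multiset of ridges of leftover atoms has codegree $O(n/M)$.*

*Proof.* Put $b=\binom kt$. A *bundle* is a pair $(e,U)$, where $U$ is a nonempty family of $t$-subsets of the ridge $e$. A *pattern* $(B,\pi)$ assigns to each $t$-set $R\subset B$ a ridge $\pi(R)$ with $R\subset\pi(R)\subset B$. It thereby pivots all cells of $B$. Its bundles are the pairs $(e,\pi^{-1}(e))$ with $\pi^{-1}(e)\neq\emptyset$.

**Step 1: on $k+t$ points, the incidence vectors of patterns span the real vector space with basis the bundles.**

Let $y$ be a linear functional vanishing on all patterns, and put $y(e,\emptyset)=0$. Take distinct ridges $e,e'\supset R$ of a block $B$. Let $U'$ consist of the $t$-subsets of $e'$ not contained in $e$.

For any family $U$ of $t$-subsets of $e$ with $R\notin U$, there is a pattern with $\pi^{-1}(e)=U\cup\{R\}$ and $\pi^{-1}(e')=U'$. Indeed, every $t$-subset of $B$ other than $R$ lies in a ridge of $B$ other than $e$ and $e'$. This is clear for $s\ge3$, and for $s=2$ it holds because $e\cap e'=R$.

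Reassigning $R$ to $e'$ gives
$$y(e,U\cup\{R\})-y(e,U)=y(e',U'\cup\{R\})-y(e',U').$$
So the increment on the left is independent of $U$, and it is the same for $e$ and $e'$. Any two ridges containing $R$ are connected by such steps. Hence the increment is a number $y_R$ depending only on $R$, and $y(e,U)=\sum_{R\in U}y_R$. Now $\sum_{R\subset B}y_R=0$ for every $B$. Since the $\chi_B$ span, $y=0$.

**Step 2: a fractional solution.**

Call a pattern *ordinary* if all ridges of its block lie in $G$. For each open atom $(R,e)$, and each $v$ such that all other ridges of $e+v$ lie in $G$, fix one *special* pattern on $e+v$ with $\pi^{-1}(e)=\{R\}$. Put
$$\mu(U)=s\cdot s^{-|U|}(1-1/s)^{\binom rt-|U|}.$$
We claim that these patterns have nonnegative weights $w=O(1/n)$ with total weight $1$ at each open atom and total weight $\mu(U)$ at each bundle $(e,U)$ with $e\in G$.

Distribute weight $1$ equally among the $(1-O(\theta))n$ special patterns of each open atom. Only $O(\theta n)$ internal ridges share $r-1$ points with a given ridge. So this puts weight $O(\theta)$ on each bundle on $G$.

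Give each ordinary pattern weight $s^{1-b}/n$. Of the $s^b$ patterns on a block containing $e$, a fraction $\mu(U)/s$ have the bundle $(e,U)$. Hence each bundle on $G$ now has total weight $\mu(U)+O(\theta)$.

We correct these errors by averaging local corrections, as in the regularity boosting of [GKLO]. Each $e\in G$ lies in $\Theta(n^{k+t-r})$ sets of size $k+t$ all of whose ridges are in $G$. Divide the error at $(e,U)$ equally among these sets. In each set, use Step 1 to cancel its share without changing the total at any other bundle. The weight of an ordinary pattern changes in all by
$$O(n^t)\cdot O(\theta/n^{k+t-r})=O(\theta/n),$$
so it remains positive. This proves the claim.

**Step 3: rounding.**

Colour the atoms on $G$ independently and uniformly with $s$ colours. A bundle $(e,U)$ on $G$ is *present* if $U$ is a colour class on $e$. This has probability $\mu(U)$. Choose all labels independently and uniformly.

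Call a pattern *valid* if its bundles on $G$ are present and its pivoting satisfies assertion 2. Retain each valid pattern independently with probability
$$\sqrt n\;w\,M^{(s-1)b}\Big/\prod\mu(U)=o(1),$$
where the product runs over its bundles on $G$.

Let $\mathcal H$ be the hypergraph whose vertices are the present bundles and the open atoms, and whose edges are the retained patterns. Two vertices of an edge lie on distinct ridges, which determine the block. So any two vertices lie in $O(1)$ edges.

Fix a potential vertex $u$ on a ridge $e$. Condition on all colours and labels of the unit of $e$, with $u$ a vertex of $\mathcal H$. The ridges of any pattern through $u$ belong to distinct units, and its label conditions for different $R$ are independent.

For $R\not\subset e$, the label condition has probability $(1-1/M)M^{1-s}$. For $R\subset e$, it has probability at most $M^{1-s}$, with equality unless $(R,e)$ has label $1$ or $M$. By Step 2, the expected degree of $u$ is at most $\sqrt n$. It is $(1-O(1/M))\sqrt n$ unless some atom on $e$ has label $1$ or $M$. In that case call $u$ *exceptional*.

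The degree of $u$ is a sum of bounded contributions from the blocks $e+v$. Since units have bounded size, each block shares a unit other than that of $e$ with only $O(1)$ of the others. We can therefore split the sum into $O(1)$ sums of independent variables. By Chernoff's inequality, with high probability all degrees are within $n^{0.4}$ of their conditional expectations. Also with high probability, for every $(r-1)$-set $W$, only $O(n/M)$ exceptional vertices lie on ridges containing $W$. Fix such an outcome.

Pad the edges with private dummy vertices to make $\mathcal H$ uniform. For each $W$, let $V_W$ be the set of original vertices on ridges containing $W$, so $|V_W|=\Theta(n)$. Let $\omega_W$ count the vertices of an edge in $V_W$. Then $\omega_W\le2$ and
$$\omega_W(\mathcal H)\ge(|V_W|-O(n/M))\sqrt n.$$
Theorem 4, with $\delta=1/2$ and $D=\sqrt n+n^{0.4}$, gives a matching that covers all but $O(n/M)$ vertices of every $V_W$.

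Let $H_{\rm main}$ consist of the blocks of this matching, pivoted by their patterns. The blocks are distinct, since the labels determine a valid pattern from its block. The pivots are distinct, since the present bundles on a ridge partition its atoms. Assertions 1–3 follow. ∎

## 8. Completing the design

### Covering the leftover

For each leftover atom $(R,e)$, choose a block $e+v$ whose other ridges lie in $X$, using no ridge of $X$ twice. Lemma 3 allows this: by (X1) we may take $\rho=p^k/2$, and $1/M=o(\rho^r)$. Call the resulting family $H_{\rm cov}$.

Give the cell $(R,e+v)$ the pivot $(R,e)$. Pivot every other cell of this block on a ridge in $X$, which is possible as $s\ge2$.

Fix a $t$-set $R$. The following cells over $R$ do not depend on the states of the gadgets:

* **Type 1:** cells of $H_{\rm cov}$ with leftover pivots.
* **Type 2:** cells of $H_{\rm main}$, and gadget cells with clean pivots.
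* **Type 3:** cells of $H_{\rm cov}$ with pivots on $X$.

The pivots of types 1 and 2 are exactly the atoms over $R$ that lie on $G$, are open, or are clean. By (G3) and (G4), every atom of a cell of types 1–3 is either one of these pivots or lies on $X$.

Order these cells by type. Within type 2, order them by increasing label of the pivot. For equal labels, put the cells of $H_{\rm main}$ first, followed by the gadget cells, gadget by gadget in their triangular orders.

This order is triangular, for the following reasons.

* The atoms on $X$ in a cell of $H_{\rm cov}$ occur in no other cell of types 1–3. This deals with types 1 and 3.
* In a cell of $H_{\rm main}$, the other atoms have smaller label than the pivot.
* In a gadget cell of type 2, all atoms have the same label. The other clean atoms are pivots of earlier cells of that gadget. The open atoms are pivots of type 1, or pivots of cells of $H_{\rm main}$ with this label.

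Let $m_R$ be the number of cells of type 3. The boundaries of the cells of types 1–3 are independent. Their span projects onto the pivot coordinates of types 1 and 2. The kernel $U_R$ of this projection is supported on $X$, so
$$U_R\subseteq Z_R(X),\qquad \dim U_R=m_R.$$
By Lemma 5, we can choose a set $J_R\subseteq\mathcal C$ of cells over $R$ whose boundaries give a basis of $Z_R(X)/U_R$. Do this for every $R$, and put $J=\bigcup_RJ_R$.

### The count

Let $\varphi_R$ be the projection of $Z_R$ to the coordinates given by atoms not on $X$. By (X1), every such atom lies in a cell whose other atoms are all on $X$. So $\varphi_R$ is surjective, and its kernel is $Z_R(X)$.

Let $g_R$ be the number of atoms over $R$ that are not on $X\cup X'$. Then
$$|J_R|=\dim Z_R(X)-m_R=\Lambda-g_R-\#\mathcal A(R)-m_R.$$
Let $H_0$ consist of $H_{\rm main}$, $H_{\rm cov}$ and all gadgets in state 0. All its cells are pivoted, and counting pivots gives $\deg H_0(R)=g_R+m_R$. Therefore
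$$\#(\mathcal A\cup J)=\Lambda-\deg H_0. \tag{5}$$
By hypothesis (a), the right side is divisible.

By Lemma 7, we can partition $\mathcal A\cup J$ into members of $\mathcal S$. Change the corresponding gadgets to state 1, and call the resulting family of blocks $H$. By (5) and Lemma 6,
$$\deg H(R)=\Lambda\qquad\text{for every }R.$$

### Every link is a hypertree

Let $L_R\subseteq Z_R$ be the span of the boundaries of the cells of $H$ over $R$. It contains $U_R$. By (G2), it also contains the boundaries of the cells in $J_R$. Thus
$$L_R\supseteq Z_R(X)=\ker\varphi_R.$$

Now list the cells over $R$ of types 1 and 2 in the order above. Follow them by the gadget cells with pivots in $\mathcal A$. Finish with the cells with dirty pivots, gadget by gadget in their triangular orders.

Every atom over $R$ that is not on $X$ is the pivot of exactly one listed cell. By (G3), the other atoms of a cell with pivot in $\mathcal A$ are open or clean. The atoms of a cell with a dirty pivot lie on $X\cup X'$ or on internal ridges of its own gadget. Hence the list is triangular, and $\varphi_R$ is surjective on $L_R$.

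It follows that $L_R=Z_R$. There are exactly $\Lambda=\dim Z_R$ cells over $R$, so their boundaries form a basis. In particular, no block is repeated. Thus $H$ is a hypertree design.

None of the estimates depends on $\mathbb F$, so neither does $n_0$. This proves Theorem 1. ∎
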